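\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ $\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
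\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\Large\bf Compactness and non-compactness\\[1mm]
of the moduli of hyperholomorphic bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
Let $M$ be a compact simple hyperk\"ahler manifold, $\dim_\C M=2n\geq 4$.
Verbitsky stated that the moduli space of deformations of a hyperholomorphic
bundle on $M$ is compact, provided that $M$ has no trianalytic subvarieties,
the complex structure is $C$-restricted, and all semistable bundle
deformations are stable. His main application was to the tangent bundle.
For the tangent bundle we remove all of these hypotheses: on every $M$,
each non-zero first order deformation of $TM$ is obstructed, and the moduli
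space is one point. For arbitrary bundles we show that the statement is
false. For every $n\geq 2$ we construct a stable hyperholomorphic bundle of
rank $4n-3$ which satisfies all the hypotheses, and whose moduli space is a
non-compact manifold of dimension $6n-4$.
\end{minipage}}

\tableofcontents

\section{Introduction}

\subsection{An overview}

\subsubsection{The compactness theorems}

A bundle on a hyperk\"ahler manifold $M$ is {\bf hyperholomorphic} if it
has a Hermitian connection whose curvature has type $(1,1)$ for all induced
complex structures. Stable hyperholomorphic bundles have hyperk\"ahler
moduli spaces (\cite{V1}), and it is important to know when these are compact.

The paper \cite{V2} gives the following answer (Theorems 9.11 and 10.17;
we use the numbering of the 2012 version).
\begin{equation}\label{statement}
\begin{minipage}{0.84\linewidth}
Let $M$ be a compact hyperk\"ahler manifold, $\dim_\C M\geq4$, with no proper
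trianalytic subvarieties of positive dimension. Let $F$ be a
hyperholomorphic bundle and $J$ a $C$-restricted induced complex structure,
$C=\deg_J c_2(F)$. Then the moduli space of semistable bundle deformations
of $F$ over $(M,J)$ is compact. In particular, if all these deformations are
stable, the moduli space of stable deformations is compact.
\end{minipage}
\end{equation}
The main theorem of \cite{V2} (Theorem 1.1; see also Theorem 10.20) is
deduced from \eqref{statement}. It says that the deformation space of the
tangent bundle is compact, if $M$ is deformation equivalent to a Hilbert
scheme of a K3 surface, the polarization is generic, and the semistable
bundle deformations of $TM$ are stable.

We prove the theorem on the tangent bundle without hypotheses,
and we disprove \eqref{statement}.

\subsubsection{The tangent bundle}

Two cases have been studied since \cite{V2}, both of dimension four.
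V.~Gavran proved that $H^1(\End TM)=0$ for manifolds of $K3^{[2]}$ type
(\cite{G}). A.~Bottini found obstructed first order deformations of $TM$ on
generalized Kummer fourfolds (\cite{Bo}); he also records the expectation
that $TM$ is rigid for $K3^{[n]}$ type and all $n$. The following result
covers all dimensions and all deformation types, known or not.

\begin{theorem}\label{A}
Let $M$ be a compact simple hyperk\"ahler manifold, $\dim_\C M\geq 4$, and
$T$ its holomorphic tangent bundle. Then $H^1(\End T)\cong H^{2,1}(M)$, and
every non-zero class in this space has non-zero Yoneda square.
Consequently, for every K\"ahler class, the moduli space of semistable
bundle deformations of $T$ consists of one point.
\end{theorem}

\pf See Theorem \ref{tangent}. \epf

The assumption on the dimension is necessary: the tangent bundle of a K3
surface moves in a $90$-dimensional family. Theorem \ref{A} also shows that
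deformations of $T$ cannot give new hyperk\"ahler manifolds, as was proposed
in \cite[\S10.3]{V2}, whatever $M$ one starts from.

\subsubsection{Arbitrary hyperholomorphic bundles}

\begin{theorem}\label{B}
For every $n\geq2$ there exist a hyperk\"ahler manifold $M$ of $K3^{[n]}$
type, with no proper trianalytic subvarieties of positive dimension, and a
stable hyperholomorphic bundle $F$ of rank $4n-3$ on $M$, with the following
properties. For an induced complex structure $J$, let $\cM_J$ be the
connected component of $F$ in the moduli space of stable bundles on $(M,J)$.
\begin{description}
\item[(i)] For all $J$, the space $\cM_J$ is a non-compact complex manifold
of dimension $6n-4$.
\item[(ii)] For every $C>0$ there is a $C$-restricted induced complex
structure $J$ such that all semistable bundle deformations of $F$ over
$(M,J)$ are stable, and $\cM_J$ is a connected component of the moduli space
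of semistable bundles.
\end{description}
\end{theorem}

\pf See Subsection \ref{end}. \epf

Thus both parts of \eqref{statement} fail in every dimension. The step of
\cite{V2} which breaks down is Theorem 9.3, according to which a family of
hyperholomorphic bundles cannot acquire an isolated singularity
(see Remark \ref{local}).

\subsection{The methods: an introduction}

The proof of Theorem \ref{A} is a computation in the algebra $H^*(\End T)$.
Verbitsky's Lefschetz theory for hyperholomorphic bundles (\cite{V1}) gives
$H^2(\End T)$ a Hermitian form with exactly one positive direction. We square
the Atiyah class, as in Rozansky--Witten theory (\cite{K}, \cite{HS}), and
obtain a positive vector. A class in $H^1(S^2T)$ gives an isotropic vector
orthogonal to it, and therefore vanishes. A non-zero class in
$H^1(\Lambda^2T)$ with zero square would make a Pfaffian of size $2n$ into a
polynomial of degree $n+1$.

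The bundles of Theorem \ref{B} are transforms of rank two sheaves on a K3
surface $S$ by the universal ideal sheaf on $S\times S^{[n]}$. This functor was
studied by N.~Addington (\cite{A}), and F.~Reede and Z.~Zhang used it to
construct {\it compact} families of stable bundles (\cite{RZ}). We arrange
that the family degenerates, and that one summand of the limit is
E.~Markman's reflexive sheaf with one singular point (\cite{M2}).

\subsection{Contents}

\begin{itemize}
\item Section \ref{basics} fixes the terminology and proves the
Hodge--Riemann relations in the form we need.
\item Section \ref{tan} contains the proof of Theorem \ref{A}. It is not used
in the later sections.
\item In Section \ref{limits} we compare different limits of one sequence of
bundles.
\item In Section \ref{hilb} we construct a family of stable hyperholomorphic
bundles on a Hilbert scheme.
\item In Section \ref{noncompact} we describe its boundary and prove
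Theorem \ref{B}.
\end{itemize}

\section{Hyperk\"ahler manifolds}\label{basics}

\subsection{Hyperholomorphic bundles and $C$-restricted structures}

Throughout the paper, $M$ is a compact {\bf simple} hyperk\"ahler manifold,
that is, one with holonomy $Sp(n)$, and $n\geq2$. We write $\omega_J$ for the
K\"ahler class of an induced complex structure $J$, and $q$ for the
Bogomolov--Beauville form. The {\bf degree} of $\eta\in H^{2p}(M)$ is
$\deg_J\eta=\int_M\eta\,\omega_J^{2n-p}$. For $p=1$ it is a positive multiple
of $q(\eta,\omega_J)$. A class in $H^2(M)$ is $SU(2)$-invariant if and only
if it is orthogonal to all $\omega_J$. A closed subset is {\bf trianalytic}
if it is complex analytic for all $J$.

Stability means slope stability. A {\bf deformation} of a sheaf is a fiber of
a flat family over an irreducible variety which has this sheaf as a fiber.

\begin{theorem}\label{KH}
(\cite{V1}, with the Kobayashi--Hitchin correspondence \cite{LT})
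Let $F$ be a Hermitian bundle on $M$ with $SU(2)$-invariant $c_1$ and $c_2$.
For every $J$, the moduli space of stable holomorphic structures on $F$ over
$(M,J)$ is homeomorphic to the space of gauge classes of irreducible
hyperholomorphic connections. If $F_J$ is the holomorphic bundle defined by
such a connection, then $\dim H^i(\End F_J)$ does not depend on $J$.
\end{theorem}

\begin{definition}\label{restricted}
(\cite[\S4.4 and Definition 5.1]{V2})
An integer class $\eta\in H^{2,2}_J(M)$ is {\bf of CA-type} if for all
induced $K$ anticommuting with $J$ we have $\deg_J\eta\geq|\deg_K\eta|$,
with $\deg_J\eta=\deg_K\eta$ only for $SU(2)$-invariant $\eta$. An algebraic
induced complex structure $J$ is {\bf $C$-restricted} if $|\deg_J\eta|>C$
whenever $\eta$ is not $SU(2)$-invariant and is either an integer
$(1,1)$-class or a class of CA-type.
\end{definition}

\subsection{Hodge--Riemann relations for tensor bundles}

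Fix an induced complex structure. The bundle $T$ has a parallel symplectic
form $\sigma$ and a parallel antilinear operator $u\mapsto u^\dagger$, with
$u^{\dagger\dagger}=-u$ and $\sigma(u,u^\dagger)=|u|^2$. The metric identifies
$\Lambda^{0,1}(M)$ with $T$. We extend $\dagger$ multiplicatively to
$\Lambda^{0,p}(M)\otimes T^{\otimes k}$, where its square is $(-1)^{p+k}$.

Let $\varphi_1,\varphi_1^\dagger,\dots,\varphi_n,\varphi_n^\dagger$ be a
unitary frame of $\Lambda^{0,1}(M)$. The form
$s=\sum\varphi_i\wedge\varphi_i^\dagger$ is parallel, and
\[ H^*(\calo_M)=\C[s]/(s^{n+1}). \]
A {\bf tensor bundle} is a parallel subbundle $V\subset T^{\otimes k}$. It is
preserved by $\dagger$, and its holomorphic sections are parallel.

Since $M$ is Ricci-flat, the Weitzenb\"ock formula on
$\Lambda^{0,*}(M)\otimes V$ reads
$2\Delta_{\bar\partial}=\nabla^*\nabla+\sum\xi_i\otimes\eta_i$.
The last term is the curvature, with $\xi_i,\eta_i\in\mathfrak{sp}(n)$ acting
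on the two factors. Hence $\Delta_{\bar\partial}$ commutes with $\dagger$,
with multiplication by $s$, and with the adjoint of this multiplication.
So $\dagger$ acts on $H^*(V)$. It commutes with the harmonic projection,
and therefore respects cup products.

For $x,y\in H^p(V)$, let $x\cdot y\in H^{2p}(\calo_M)$ be the cup product
followed by the contraction with $\sigma^{\otimes k}$. For $p=1,2$ define a
Hermitian form on $H^p(V)$ by
\[ x\cdot y^\dagger=\langle x,y\rangle\, s^p. \]

\begin{lemma}\label{HR}
The form $\langle\cdot,\cdot\rangle$ is positive definite on $H^1(V)$.
On $H^2(V)$ it is positive definite if $V$ is trivial, and negative definite
if $V$ has no trivial summand. It is compatible with parallel isometries and
parallel orthogonal decompositions of tensor bundles.
\end{lemma}

\pf Write harmonic forms as $x=\sum x_a\otimes v_a$, $y=\sum y_a\otimes v_a$
in a unitary frame of $V$. Then $x\cdot y^\dagger$ is represented by
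$\sum x_a\wedge y_a^\dagger$, which gives the last assertion. To find the
signs, multiply by $s^{n-p}\sigma^n$ and integrate.

For a non-zero $(0,1)$-form $\varphi$, the form
$\varphi\wedge\varphi^\dagger\wedge s^{n-1}$ is a positive multiple of $s^n$.
This settles $p=1$. The case of trivial $V$ follows from $s^\dagger=s$.

If $V$ has no trivial summand, the contraction of a harmonic $(0,2)$-form $x$
with $s$ is a holomorphic section of $V$, hence zero. So all $x_a$ are
orthogonal to $s$. For non-zero $\varphi\perp s$, the form
$\varphi\wedge\varphi^\dagger\wedge s^{n-2}$ is a negative multiple of $s^n$.
Indeed, $s^\perp$ is an irreducible representation of $Sp(n)$, so it is enough
to check this for $\varphi=\varphi_1\wedge\varphi_2$. \epf

\section{Deformations of the tangent bundle}\label{tan}

This section is devoted to the following theorem.

\begin{theorem}\label{tangent}
Let $M$ be a compact simple hyperk\"ahler manifold, $\dim_\C M=2n\geq4$.
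\begin{description}
\item[(i)] $H^1(S^2T)=0$, so that $H^1(\End T)=H^1(\Lambda^2T)\cong H^{2,1}(M)$.
\item[(ii)] If $a\in H^1(\End T)$ and $a^2=0$ in $H^2(\End T)$, then $a=0$.
\item[(iii)] The Kuranishi space of $T$ is one point, which is reduced if and
only if $b_3(M)=0$. Every semistable bundle deformation of $T$ is isomorphic
to $T$.
\end{description}
\end{theorem}

\subsection{The algebra $H^*(\End T)$}

Identify $u\otimes v\in T\otimes T$ with the operator
$w\mapsto\sigma(v,w)u$, and let $X^t$ be the adjoint of $X$ with respect to
$\sigma$. Then $X^t=X$ on $\Lambda^2T$, and $X^t=-X$ on $S^2T$.
For classes $X,Y\in H^*(\End T)$ of degrees $p$ and $p'$,
\[
\begin{gathered}
(XY)^\dagger=X^\dagger Y^\dagger,\qquad (XY)^t=(-1)^{pp'}Y^tX^t,\\
\tr XY=(-1)^{pp'}\tr YX,\qquad X\cdot Y=\tr(XY^t).
\end{gathered}
\]
The bundle $\End T$ has exactly one trivial summand. By Lemma \ref{HR}, the
form on $H^2(\End T)$ is non-degenerate, with exactly one positive direction.

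\subsection{The square of the Atiyah class}

We write tensors in a unitary symplectic frame and sum over repeated indices.
The matrix $\sigma_{AB}$ is real, skew and orthogonal.

The Atiyah class of $T$ is totally symmetric, $\alpha\in H^1(S^3T)$
(\cite{K}). It is represented by the curvature, which is a real section of
$S^4T$ (\cite{HS}). After multiplying by a constant, we may therefore assume
that $\alpha^\dagger=\alpha$. Since $c_2(M)\neq0$, we have $\alpha\neq0$. Put
\[
U_{ABCD}=\sigma_{EF}\,\alpha_{ABE}\,\alpha_{CDF},\qquad
P_{AC}=\sigma_{BD}\,U_{ABCD}.
\]
Then $U\in H^2(S^2T\otimes S^2T)$, and $P\in H^2(\Lambda^2T)$ because
$\alpha$ has odd degree. Both classes are fixed by $\dagger$.

\begin{lemma}\label{positive}
$\langle P,P\rangle>0$.
\end{lemma}

\pf The products $U\cdot U$ and $P\cdot P$ are the same contraction of four
copies of $\alpha$, except that the two middle copies are interchanged. Hence
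\begin{equation}\label{cross}
\langle U,U\rangle=-\langle P,P\rangle.
\end{equation}
Write $P=P_0+P_1$ according to $\Lambda^2T=\calo_M\oplus\Lambda^2_0T$, and let
$x=\langle P_0,P_0\rangle$, $y=-\langle P_1,P_1\rangle$. We have $x>0$, because
$\sigma_{AC}P_{AC}=\langle\alpha,\alpha\rangle s\neq0$. We must show that $y<x$.

Let $c:S^2T\otimes S^2T\to\Lambda^2T$ be the contraction with $\sigma_{BD}$
followed by the projection to $\Lambda^2T$, so that $c(U)=P$. Its adjoint is
\[
(c^*X)_{ABCD}=\tfrac14\left(X_{AC}\sigma_{BD}+X_{BC}\sigma_{AD}
+X_{AD}\sigma_{BC}+X_{BD}\sigma_{AC}\right).
\]
Thus $cc^*X=\frac14\big((2n+2)X+(\sigma_{BD}X_{BD})\sigma\big)$. The
eigenvalues of $cc^*$ are $\frac{2n+1}2$ on $\calo_M$ and $\frac{n+1}2$ on
$\Lambda^2_0T$. The bundle $S^2T\otimes S^2T$ has one trivial summand, so
$\ker c$ has none. By Lemma \ref{HR}, the component of $U$ in $H^2(\ker c)$
has non-positive square. Now \eqref{cross} gives
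\[ y-x=\langle U,U\rangle\leq\frac{2x}{2n+1}-\frac{2y}{n+1}, \]
that is, $y\leq\dfrac{2n^2+5n+3}{2n^2+7n+3}\,x<x$. \epf

\noindent{\bf Proof of Theorem \ref{tangent} (i):}
Let $a\in H^1(S^2T)$, and put
$\psi_{CAB}=\sigma_{DE}\,\alpha_{CAD}\,a_{EB}$. The Atiyah class is functorial
and vanishes for $\calo_M$. So the Atiyah class of $S^2T$ annihilates
$a:\calo_M\to S^2T[1]$, which means that $\psi_{CAB}+\psi_{CBA}=0$. A tensor
which is symmetric in the first two indices and skew in the last two is zero.
Thus $\psi=0$, and in particular $Pa=0$.

Let $b=a^\dagger$ and $X=ab$. Since $b^\dagger=-a$, we have $X^\dagger=-ba$ and
$(X^\dagger)^t=X$. Hence $\langle X,X\rangle s^2=\tr(abab)$. Transposition gives
$\tr(abab)=\tr(baba)$, while a cyclic shift gives $\tr(abab)=-\tr(baba)$.
So $X$ is isotropic. Moreover, $\langle X,P\rangle s^2=\tr(Pab)=0$.

By Lemma \ref{positive}, the orthogonal complement of $P$ in $H^2(\End T)$ is
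negative definite. Therefore $X=0$. As $\tr X=-\langle a,a\rangle s$, we obtain
$a=0$. \epf

\subsection{The Pfaffian and the obstruction}

\noindent{\bf Proof of Theorem \ref{tangent} (ii):}
Assume that $a\neq0$ and $a^2=0$. By (i), $a^t=a$. Let $b=a^\dagger$, so
that $b^2=0$, and rescale $a$ to have $\tr(ab)=\langle a,a\rangle s=s$.

The class $N=ab+ba$ satisfies $N^t=N^\dagger=-N$. So it lies in $H^2(S^2T)$, and
\[ \langle N,N\rangle s^2=\tr(abab)+\tr(baba)+\tr(ab^2a)+\tr(ba^2b)=0. \]
By Lemma \ref{HR}, $N=0$. Thus $a$ and $b$ anticommute, and $(ab)^t=ab$.

Let $Y=Y^t$ be a matrix of size $2n$ over a commutative $\C$-algebra. The
bilinear form $\sigma(\cdot,(1-zY)\cdot)$ is skew, so $\det(1-zY)$ is the square
of a Pfaffian. This shows that the power series
\begin{equation}\label{pfaffian}
\exp\Big(-\frac12\sum_{m\geq1}\frac{z^m}m\tr Y^m\Big)
\quad\text{is a polynomial of degree $\leq n$ in $z$.}
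\end{equation}
Adjoin two odd variables $\xi,\eta$ to the Dolbeault algebra. We may apply
\eqref{pfaffian} pointwise to even forms with values in $\Lambda^2T$, and then
pass to cohomology. Take
\[ Y=\xi a+\eta b+ab. \]
From $a^2=b^2=ab+ba=0$ we get $Y^2=2\eta\xi\,ab$ and $Y^3=0$. Also $\tr Y=s$,
since $\tr a$ and $\tr b$ lie in $H^1(\calo_M)=0$. The series \eqref{pfaffian}
becomes
\[ \exp\left(-\tfrac12 s\,(z+\eta\xi z^2)\right). \]
Its coefficient at $z^{n+1}$ is $(-\frac12)^n\,\eta\xi\,s^n/(n-1)!$, which is
not zero. This is a contradiction. \epf

\noindent{\bf Proof of Theorem \ref{tangent} (iii):}
The Kuranishi space is given in $H^1(\End T)$ by an equation
$a^2+O(|a|^3)=0$. By (ii), the origin is an isolated solution. The Zariski
tangent space has dimension $h^{2,1}=b_3/2$, which proves the first assertion.

Consider a flat family $W_y$ over an irreducible variety, with $W_{y_0}=T$.
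Then $W_y\cong T$ for $y$ near $y_0$, and by semicontinuity $\Hom(T,W_y)\neq0$
for all $y$. The bundle $T$ is stable for every K\"ahler class. If $W_y$ is a
semistable bundle, a non-zero map $T\to W_y$ is therefore injective. Its
determinant is a section of a line bundle of degree zero, so it has no zeros,
and $W_y\cong T$. \epf

\section{Limits of stable bundles}\label{limits}

Let $X$ be a compact K\"ahler manifold of dimension $m\geq2$. We call a closed
subset {\bf small} if its $(2m-4)$-dimensional Hausdorff measure is finite. For
a semistable torsion-free sheaf $W$, let $\gr W$ be the sum of the
reflexizations of its Jordan--H\"older factors.

\begin{definition}
A sequence of holomorphic bundles $V_j$ {\bf converges} to a torsion-free sheaf
$W$ if the following holds. The sheaf $W$ is locally free outside a small set
$\Sigma$, and there are smooth isomorphisms $V_j\cong W$, over open sets which
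exhaust $X\setminus\Sigma$, under which
$\bar\partial_{V_j}\to\bar\partial_W$ in $C^\infty_{loc}$.
\end{definition}

For instance, the locally free fibers of a flat family converge to a
torsion-free special fiber. Gauge theory gives a second kind of limit.

\begin{theorem}\label{Uhl}
(Uhlenbeck compactness, see \cite{T}; \cite[Theorems 2 and 3]{BS})
Consider a sequence of Hermitian Yang--Mills connections on a fixed Hermitian
bundle over $X$. After gauge transformations, a subsequence converges in
$C^\infty_{loc}$ outside a small set. The limit holomorphic bundle extends to a
polystable reflexive sheaf of the same slope. The limit connection extends
smoothly exactly over the locus where this sheaf is locally free. Its
irreducible summands correspond to the stable summands of the sheaf.
\end{theorem}

For projective manifolds, the two kinds of limits are compared in \cite{GSTW}.
We need the K\"ahler case, and include a proof. The method of normalized limits
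is standard (compare \cite{CS}).

\begin{lemma}\label{unique}
If $V_j$ converges to two semistable sheaves $W$, $W'$ of the same slope, then
$\gr W\cong\gr W'$.
\end{lemma}

\pf We may assume that $W$, $W'$ are reflexive, and use the same $\Sigma$ for
both. Let $g_j:W\to W'$ be the composition of the two identifications. For
$1\leq k\leq r=\rk W$, the section $\Lambda^kg_j$ of
$\Hom(\Lambda^kW,\Lambda^kW')$ is holomorphic for a $\bar\partial$-operator
which tends to the given one.

\smallskip
{\bf Step 1:} {\it Suitable multiples of $\Lambda^kg_j$ have a non-zero limit.}

Work in local coordinates. Almost every complex line through a point of $\Sigma$
meets $\Sigma$ in a set of length zero, and so contains a circle around this
point which misses $\Sigma$. Almost every line through a point outside $\Sigma$
misses $\Sigma$ (see \cite{Sh}). As $\Sigma$ is compact, there is a compact
$K\subset X\setminus\Sigma$ such that each point of $X\setminus\Sigma$ lies on a
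holomorphic disc in $X\setminus\Sigma$ with boundary in the interior of $K$.

Fix metrics on $W$ and $W'$ over $X\setminus\Sigma$. On such a disc and on its
small translates, the Laplacian of $\log|\Lambda^kg_j|$ is bounded below,
uniformly in $j$. By the maximum principle, the sections
$\Lambda^kg_j/\sup_K|\Lambda^kg_j|$ are locally bounded on $X\setminus\Sigma$.
By elliptic estimates, a subsequence converges to a non-zero holomorphic section
$\phi_k$. It extends across $\Sigma$ as a section of a reflexive sheaf
(\cite{Sh}).

\smallskip
{\bf Step 2:} {\it The limits identify the graded pieces of two filtrations.}

Take a general point $x$, so that all $\phi_k(x)\neq0$. Let
$0=r_0<\dots<r_l=r$ be the indices $k$ for which $\phi_k(x)$ has rank one, with
$\phi_0=1$. The singular value decomposition of $g_j(x)$ shows that there are
flags
\[ W=W_0\supset\dots\supset W_l=0,\qquad 0=W_0'\subset\dots\subset W_l'=W' \]
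at $x$ with the following properties. The map $\phi_{r_i}$ factors through an
isomorphism $\det(W/W_i)\to\det W_i'$. The map $\phi_{r_i+1}$ is induced by
$\phi_{r_i}\otimes\psi_i$, where $\psi_i:W_i/W_{i+1}\to W_{i+1}'/W_i'$ is an
isomorphism.

These data are determined algebraically by the $\phi_k(x)$. So the flags are
given by saturated subsheaves, and the $\psi_i$ are meromorphic. By
semistability, $\deg(W/W_i)\geq\deg W_i'$. Hence the non-zero map
$\det(W/W_i)\to\det W_i'$ is an isomorphism, and all graded pieces are semistable
of the same slope as $W$. It follows that $\psi_i$ is holomorphic in codimension
one. Comparing degrees, we see that it is an isomorphism in codimension one.
Therefore $\gr W\cong\gr W'$. \epf

\section{Hyperholomorphic bundles on a Hilbert scheme}\label{hilb}

\subsection{The hyperk\"ahler manifold}\label{manifold}

``Very general'' will mean ``outside a suitable meagre set''. Consider the
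$19$-dimensional family of K3 surfaces with a primitive line bundle $L$ such that
\[ L^2=-2n-2. \]
Projective surfaces are dense in this family. Let $S$ be a very general member.
Then $\Pic S=\Z L$, and $S$ contains no curves, since an irreducible curve has
square $\geq-2$. Hence $S^n$ contains no divisors. By Riemann--Roch,
$h^1(L^{\pm1})=n-1$.

Let $(M,I)=S^{[n]}$. We have $H^2(M,\Z)=H^2(S,\Z)\oplus\Z\delta$, where
$q(\delta)=2-2n$ and $2\delta$ is the class of the exceptional divisor. This is
the only prime divisor of $(M,I)$. In particular, meromorphic functions on
$(M,I)$ are constant. We denote by $L$ also the corresponding line bundle on
$M$, and put
\[ \lambda=(2n-2)L+\delta,\qquad \eps=\frac1{2n-2}. \]

As $S$ has no curves, it has a K\"ahler class $\omega_0$ orthogonal to $L$. For
small $t>0$, the class $\omega_0+\frac t{2n+2}L-t\delta$ is K\"ahler on $M$ and
orthogonal to $\lambda$. Any K\"ahler class $\omega_I\perp\lambda$ defines a
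hyperk\"ahler structure for which $\lambda$ is $SU(2)$-invariant. Let
$\Pi\subset\lambda^\perp$ be the $3$-plane spanned by its K\"ahler classes. The
period of $S$ is $\Pi\cap\delta^\perp$. So, as $S$ and $\omega_I$ vary, $\Pi$
fills an open subset of the Grassmannian of $\lambda^\perp\subset H^2(M,\R)$.
We fix a hyperk\"ahler structure with $\Pi$ very general in this subset.

\begin{claim}\label{notri}
$M$ has no proper trianalytic subvarieties of positive dimension.
\end{claim}

\pf By \cite{V3} (see also \cite[Theorem 2.17]{V2}), this holds for every
hyperk\"ahler structure on $S^{[n]}$ compatible with $I$, under two conditions.
The surface $S$ must have no automorphisms, and all Hodge classes on its powers
must be $SU(2)$-invariant for some hyperk\"ahler structure on $S$.

For very general $S$, these Hodge classes are $SO(L^\perp)$-invariant, so the
structure defined by $\omega_0$ will do. An automorphism acts by $\pm1$ on
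$L^\perp$ and on $L$. The first sign is $+$, since $\omega_0\in L^\perp$. So is
the second, since the reflection in $L$ is not integral. By the Torelli theorem,
the automorphism is trivial. \epf

\subsection{Sheaves on $S$ and their transforms}

Choose a K\"ahler class on $S$ for which $L$ has positive degree. Let $\cP$ be the
moduli space of stable torsion-free sheaves $G$ on $S$ with
\[ \rk G=2,\qquad c_1(G)=-L,\qquad c_2(G)=n. \]
The rank is prime to $c_1$, the K\"ahler class is orthogonal to no non-zero
element of $\Pic S$, and the Mukai vector has square $6n-6$. By
\cite[Theorem 1.1]{PT}, $\cP$ is a compact connected complex manifold of
dimension $6n-4$.

We call a sheaf {\bf irreducible} if it has no subsheaves of smaller positive
rank. If $G\in\cP$ is reducible, it is an extension of $I_{Z_2}\otimes L^{-1-k}$
by $I_{Z_1}\otimes L^k$ for finite subschemes $Z_1,Z_2$, and
$n=|Z_1|+|Z_2|+k(k+1)(2n+2)$. So $k$ is $0$ or $-1$, and stability gives
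$k=-1$:
\begin{equation}\label{ext}
0\to G_1\to G\to G_2\to0,\quad G_1=I_{Z_1}\otimes L^{-1},\quad G_2=I_{Z_2},\quad
|Z_1|+|Z_2|=n.
\end{equation}

Let $\cP_\infty\subset\cP$ consist of the extensions \eqref{ext} with
$Z_1=\emptyset$. For $Z\in M$ we have $\Hom(G,I_Z)\neq0$ if and only if
$G\in\cP_\infty$ and $Z=Z_2$. So $\cP_\infty$ is a closed analytic subset. By
stability, $\Ext^2(G,I_Z)=\Hom(I_Z,G)^*=0$ for all $G\in\cP$.

We have $\dim\Ext^1(I_Z,L^{-1})=2n-1$. Every non-split extension $G$ of $I_Z$ by
$L^{-1}$ is stable: a subsheaf with $k=0$ would give $G^{**}=L^{-1}\oplus\calo_S$,
and hence a splitting. So $\cP_\infty$ is non-empty, of dimension at most
$4n-2<6n-4$. Therefore
\[ \cP^\circ=\cP\setminus\cP_\infty \]
is a connected non-compact manifold.

Let $\cI$ be the ideal of the universal subscheme $\mathcal Z\subset S\times M$,
and $p$, $\pi$ the projections to $S$ and $M$. From now on, $G$ is a sheaf from
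$\cP$, or one of the sheaves $I_{Z'}$, $I_{Z'}\otimes L^{-1}$ with $|Z'|\leq n$.
Put
\[ V_G=\mathcal Ext^1_\pi(p^*G,\cI). \]
Locally on $M$, this is the middle cohomology of a complex of bundles
\begin{equation}\label{monad}
A^0\arrow A^1\arrow A^2
\end{equation}
whose fiber at $Z$ computes $\Ext^*(G,I_Z)$. The first map is injective on the
fibers outside a finite set. So its cokernel is reflexive, and $V_G$ is
reflexive as well. For $G\in\cP^\circ$, the sheaf $V_G$ is a bundle.

The sequence $0\to\cI\to\calo\to\calo_{\mathcal Z}\to0$ gives an exact sequence
\begin{equation}\label{RV}
0\arrow R_G\arrow V_G\arrow\Ext^1(G,\calo_S)\otimes\calo_M.
\end{equation}
The subschemes which meet the singular set of $G$ form a subset of codimension
two in $M$. Outside it, the last map is onto, and
$R_G=(G^*)^{[n]}/(H^0(G^*)\otimes\calo_M)$, where
$(G^*)^{[n]}=\pi_*(p^*G^*|_{\mathcal Z})$. Hence
$c_1(V_G)=-c_1(G)-\rk(G)\delta$.

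Write $E_Z=V_{I_Z}$ for $Z\in M$, and $B=V_{L^{-1}}$. In this section we normalize
the degree on $(M,I)$ by $\deg\delta=1$, so that $\deg L=-\eps$. Riemann--Roch
gives the following table.
\[
\begin{array}{c|ccc}
 & E_Z & B & V_G,\ G\in\cP\\ \hline
\text{rank} & 2n-2 & 2n-1 & 4n-3\\
c_1 & -\delta & L-\delta & L-2\delta\\
\text{degree} & -1 & -1-\eps & -2-\eps
\end{array}
\]
All three sheaves have slope $-\eps$, and $B$ is a bundle. For $G\in\cP_\infty$,
with $G_2=I_Z$, we have an exact sequence of bundles
\begin{equation}\label{boundary}
0\arrow E_Z\arrow V_G\arrow B\arrow0\qquad\text{on }M\setminus\{Z\}.
\end{equation}

\begin{claim}\label{singular}
(see also \cite{M2}) The sheaf $E_Z$ is not locally free at $Z$.
\end{claim}

\pf Choose \eqref{monad} for $G=I_Z$ so that both maps vanish at $Z$. Then $A^0$
and $A^2$ have rank one, and away from $Z$ the complex is exact at these terms.
Suppose that $E_Z$ is free near $Z$. On a punctured ball of dimension $\geq3$ we
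have $H^1(\calo)=0$, so all extensions of free sheaves split. Thus $A^1\to A^2$
has a right inverse on the punctured ball. It extends to $Z$ by Hartogs'
theorem, which is impossible. \epf

\subsection{Stability}

\begin{proposition}\label{stable}
The sheaves $E_Z$, $B$, and $V_G$ for $G\in\cP^\circ$, are stable.
\end{proposition}

We study their subsheaves by passing to $S^n$, as in \cite{St} and \cite{M3}.

\begin{lemma}\label{sub}
Let $N\subset V_G$ be a non-zero subsheaf.
\begin{description}
\item[(i)] If $N\cap R_G=0$, then $\deg N\leq-2$.
\item[(ii)] If $G$ is irreducible (for instance, of rank one), then $R_G$ is
irreducible. If, moreover, $N\cap R_G\neq0$, then $\deg N\leq\deg V_G$.
\item[(iii)] If $G\in\cP$ is as in \eqref{ext} and $N\cap R_G\neq0$, then
$N\cap V_{G_2}\neq0$.
\end{description}
\end{lemma}

\pf (i) The variety $\mathcal Z$ is reduced and irreducible, with connected
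general fiber over $S$. So $p_*\calo_{\mathcal Z}=\calo_S$. Since
$H^1(\calo_M)=0$, we get $p_*\cI=R^1p_*\cI=0$, and
\[ H^0(V_G)=\Ext^1(p^*G,\cI)=\Ext^1(G,Rp_*\cI)=0. \]
By \eqref{RV}, $N$ embeds into a trivial bundle. Its saturation there is trivial,
because meromorphic functions are constant. So $c_1(N)=-2k\delta$ with $k\geq0$.
If $k=0$, then $N^{**}\subset V_G$ is trivial, which contradicts $H^0(V_G)=0$.

(ii) The meromorphic map $S^n\dashrightarrow M$ is \'etale outside the
diagonals. A subsheaf of $R_G$ gives a saturated subsheaf of the same rank in
\[ \widetilde R_G=\Big(\bigoplus_ip_i^*G^*\Big)\Big/\big(H^0(G^*)\otimes\calo\big), \]
invariant under the symmetric group. Recall that $S^n$ has no divisors. If
$G^*=\calo_S$, this subsheaf is given by a subrepresentation of the irreducible
representation $\C^n/\C$. Otherwise $H^0(G^*)=0$. Restricting to the slices
$S\times\{\mathrm{pt}\}$, we see that the bundles $p_i^*G^*$ are irreducible and
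pairwise non-isomorphic. So a saturated subsheaf is a partial sum, and an
invariant one is zero or everything.

Thus $R_G$ is irreducible. If $N\cap R_G\neq0$, it has full rank in $R_G$, and its
degree is at most $\deg R_G=\deg V_G$. The image of $N$ in the trivial bundle has
degree $\leq0$.

(iii) There is an exact sequence $0\to V_{G_2}\to V_G\to V_{G_1}$. Outside
codimension two, $\widetilde R_G$ is an extension of
$\widetilde R_{G_1}=\bigoplus p_i^*L$ by $\widetilde R_{G_2}=\calo\otimes\C^n/\C$.
Suppose that $N\cap V_{G_2}=0$. By (ii), $N\cap R_G\to R_{G_1}$ is generically an
isomorphism. Then the extension splits outside codimension two in $S^n$.

Restrict it to a general slice $S\times\{\mathrm{pt}\}$, with finitely many
points removed. On the summand $p_1^*L$ its class is $\gamma\otimes[e_1]$, where
$[e_1]\in\C^n/\C$ is non-zero and $\gamma$ is the class of
$0\to\calo\to G^*\to L\to0$. So $\gamma=0$. By Hartogs' theorem
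$G^*=\calo_S\oplus L$, which contradicts the stability of $G$. \epf

\noindent{\bf Proof of Proposition \ref{stable}:}
Since $\deg V_G<0$, a subsheaf of smaller rank and of degree $\leq\deg V_G$ has
smaller slope. If $G$ has rank one, then $\deg V_G>-2$, and Lemma \ref{sub} shows
that all non-zero subsheaves have degree $\leq\deg V_G$. So $E_Z$ and $B$ are
stable.

Let $G\in\cP^\circ$, and let $N\subset V_G$ be a non-zero subsheaf of smaller
rank. If $N\cap R_G=0$, then
\[ \rk N\leq\dim\Ext^1(G,\calo_S)=2n-3+h^0(G^*)\leq2n-2, \]
and the slope of $N$ is at most $-2\eps$. Assume that $N\cap R_G\neq0$. For
irreducible $G$ we apply Lemma \ref{sub} (ii).

For reducible $G$, the sheaf $N\cap V_{G_2}$ is non-zero by Lemma \ref{sub} (iii),
so its degree is at most $-1$. If the image of $N$ in $V_{G_1}$ is non-zero, its
degree is at most $-1-\eps$, and $\deg N\leq\deg V_G$. Otherwise
$N\subset V_{G_2}$. As $|Z_2|<n$, we have
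\[ \rk V_{G_2}=n-1+h^1(I_{Z_2})<2n-2, \]
and the slope of $N$ is less than $-\eps$. \epf

\subsection{Chern classes and deformations}

Put $F_G=V_G\otimes L^{-1}$. For $G\in\cP$ we have $c_1(F_G)=-2\lambda$.

\begin{proposition}\label{hh}
For $G\in\cP^\circ$, the bundle $F_G$ is hyperholomorphic.
\end{proposition}

\pf By Theorem \ref{KH} and Proposition \ref{stable}, it suffices to show that
$ch_2(F_G)$ is $SU(2)$-invariant. For $x\in K_{top}(S)$ let
$e_x=-\pi_!(p^*x^\vee\otimes\cI)$. Let $v=[I_Z]$, and let $\Gamma_v$ be the
stabilizer of $v$ in the isometry group of the Mukai lattice $K_{top}(S)$.

We use the following results of Markman. They are topological, so they apply to
non-projective $S$. The group $\Gamma_v$ acts on the ring $H^*(M,\Q)$, and
$g(ch\,e_x)=ch(e_{gx})\exp(\ell_g)$, where $\ell_g\in H^2(M)$ does not depend on
$x$ (\cite[Theorem 1.2]{M1}). Its image is commensurable with the monodromy group
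(\cite[Theorem 1.6]{M1}). The Zariski closure of the latter has Lie algebra
$\mathfrak{so}(H^2(M))$, acting as defined by Verbitsky (see
\cite[proof of Lemma 3.2]{M2}). This Lie algebra contains our $\mathfrak{su}(2)$.

Taking $x=v$, we find $\ell_g=\eps(\delta-g\delta)$. So the linear map
\[ \kappa(x)=ch(e_x)\exp(\eps\delta) \]
is $\Gamma_v$-equivariant. Its first two components give an isomorphism
$K_{top}(S)\otimes\Q\to H^0(M,\Q)\oplus H^2(M,\Q)$; on $v^\perp$ this is Mukai's
isomorphism, up to sign. Hence the component of $\kappa(x)$ in $H^4(M)$ is obtained
from these two by an $SU(2)$-equivariant linear map.

For $x=[G]$ we have $\kappa(x)=ch(F_G)\exp(\eps\lambda)$, and its component in
$H^2(M)$ is a multiple of $\lambda$. So its component in $H^4(M)$ is
$SU(2)$-invariant, and so is $ch_2(F_G)$. \epf

\begin{proposition}\label{open}
The map $G\mapsto F_G$ is an open embedding of $\cP^\circ$ into the moduli space of
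stable bundles on $(M,I)$, and $\dim H^1(\End F_G)=6n-4$.
\end{proposition}

\pf Let $\Phi=R\pi_*(p^*(\cdot)\otimes^L\cI)$, so that $V_G=\Phi(G^\vee)[1]$, where
$G^\vee$ is the derived dual. Let $\Psi$ be the right adjoint of $\Phi$. The
functor $\Psi\Phi$ is given by a kernel on $S\times S$. For a projective K3
surface, Addington proved that this kernel is
$\bigoplus_{k=0}^{n-1}\calo_\Delta[-2k]$ (\cite{A}).

The kernel is defined in families of K3 surfaces. Outside a nowhere dense analytic
subset of the base, its cohomology sheaves are flat and commute with base change.
The sheaf $\calo_\Delta$ is rigid, and projective surfaces are dense in our family.
Therefore, for very general $S$, the kernel has the same cohomology sheaves as in
the projective case. Thus $\Psi\Phi$ is filtered by the shifts $[-2k]$, and
\[ \Ext^i(V_G,V_{G'})\cong\Ext^i(G',G)\qquad(i=0,1;\ \ G,G'\in\cP^\circ). \]
The case $i=0$ shows that the holomorphic map $G\mapsto F_G$ is injective. By the
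case $i=1$, the Zariski tangent space of the target at $F_G$ has dimension
$\dim\cP^\circ$. So the target is smooth there, and the map is an open
embedding. \epf

\section{Non-compact moduli spaces}\label{noncompact}

\subsection{The boundary of the family}

For $G\in\cP^\circ$, let $\nabla_G$ be the hyperholomorphic connection on $F_G$, and
$F_{G,J}$ the stable bundle it defines on $(M,J)$.

\begin{theorem}\label{closed}
Let $J$ be any induced complex structure, and $G_j\in\cP^\circ$. Assume that the
bundles $F_{G_j,J}$ converge to a semistable sheaf $W'$ of slope zero. Let $W$ be a
semistable {\it bundle} with the Chern classes of $F_{G_j}$, such that
$\gr W\cong\gr W'$. Then $W\cong F_{G,J}$ for some $G\in\cP^\circ$.
\end{theorem}

\pf Passing to a subsequence, we may assume that $G_j\to G\in\cP$. If
$G\in\cP^\circ$, then $\nabla_{G_j}\to\nabla_G$ up to gauge, by Theorem \ref{KH}.
Lemma \ref{unique} gives $\gr W\cong F_{G,J}$, and so $W\cong F_{G,J}$. It remains
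to exclude the case $G\in\cP_\infty$.

\smallskip
{\bf Step 1:} {\it We compute $\gr W$.}

By Theorem \ref{Uhl}, we may assume that $\nabla_{G_j}$ converges to a connection
$\nabla$ outside a small set. This connection is hyperholomorphic, so it defines a
polystable reflexive sheaf for each induced complex structure.

On $(M,I)$, the bundles $F_{G_j}$ also converge to $F_G$, away from the point $Z$ of
\eqref{boundary}. By \eqref{boundary}, Proposition \ref{stable} and
Lemma \ref{unique}, the sheaf defined by $\nabla$ on $(M,I)$ is
$(E_Z\oplus B)\otimes L^{-1}$. So $\nabla$ has two irreducible summands. One has
rank $2n-1$ and is smooth. The other has rank $2n-2$ and is singular exactly at $Z$,
by Claim \ref{singular}.

Now apply Theorem \ref{Uhl} and Lemma \ref{unique} on $(M,J)$. We obtain
\[ \gr W\cong E'\oplus B', \]
where $B'$ is a stable bundle of rank $2n-1$, and $E'$ is a stable reflexive sheaf of
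rank $2n-2$ whose singular set is $\{Z\}$. On $M\setminus\{Z\}$, the underlying
smooth bundles are those of $B\otimes L^{-1}$ and $E_Z\otimes L^{-1}$. Hence
\eqref{boundary} gives
\begin{equation}\label{ch2}
ch_2(W)=ch_2(E')+ch_2(B').
\end{equation}

\smallskip
{\bf Step 2:} {\it No bundle has these factors.}

Replacing $W$, $E'$, $B'$ by their duals if necessary, we have an exact sequence
\[ 0\arrow B'\arrow W\arrow Q\arrow0, \]
with $Q$ torsion-free and $Q^{**}=E'$. By \eqref{ch2}, $ch_2(E'/Q)=0$. Since $M$ is
K\"ahler, $E'/Q$ is supported in codimension $\geq3$. So $Q$ has projective dimension
$\leq1$ and is locally free in codimension two. Such a sheaf is reflexive, and
$Q=E'$.

Thus the map of bundles $B'\to W$ drops rank exactly at $Z$. But a non-empty
degeneracy locus has codimension at most $\rk W-\rk B'+1=2n-1$, whereas a point has
codimension $2n$. This contradiction proves Theorem \ref{closed}. \epf

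\subsection{Existence of $C$-restricted complex structures}

Let $\Lambda=\lambda^\perp\cap H^2(M,\Z)$, and let $h\in\Lambda$ be primitive, with
$q(h)>0$. The projection of $h$ to $\Pi$ is a positive multiple of $\omega_J$ for a
unique induced complex structure $J=J_h$. The period of $J$ is $\Pi\cap h^\perp$.
Since $\Pi$ is very general, this period is very general in
$\langle\lambda,h\rangle^\perp$, for all $h$ at once. So
$\Pic(M,J)\otimes\Q=\langle\lambda,h\rangle$. Moreover, every rational quadratic form
on $\Lambda$ which is a Hodge class for $J$ is a combination of $q(h,\cdot)^2$ and $q$.

On $\Pic(M,J)$, the form $q(\cdot,h)$ is a positive multiple of $q(\cdot,\omega_J)$.
Therefore $h$ is positive on all curves. It also lies in the positive cone, so it is
ample (\cite{H}, \cite{Bou}). Stability with respect to $h$ is the same as stability
with respect to $\omega_J$.

\begin{proposition}\label{Cres}
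For every $C>0$, the structure $J_h$ is $C$-restricted if $q(h)$ is sufficiently big.
\end{proposition}

\pf Put $d=q(h,\omega_J)$. By the Hodge index theorem, $d^2\geq q(h)q(\omega_J)$, and
$q(\omega_J)$ does not depend on $J$. So $d\to\infty$ as $q(h)\to\infty$.

A non-invariant integer $(1,1)$-class has the form $xh+y\lambda$, with $x\neq0$ and
$q(\lambda)x\in\Z$. Its degree is a fixed multiple of $xd$. This gives the condition on
$(1,1)$-classes.

For $\eta\in H^4(M,\Z)$ and $u\in H^2(M)$ we have
\[ \int_M\eta\,u^{2n-2}=q(u)^{n-2}Q_\eta(u), \]
where $Q_\eta$ is a rational quadratic form. Indeed, the subalgebra generated by
$H^2(M)$ satisfies Poincar\'e duality, so we may replace $\eta$ by an element of
$S^2H^2(M,\Q)$ and use Fujiki's formula. As $Q_\eta$ is linear in $\eta$, there is an
integer $k>0$ such that $kQ_\eta$ has an integer Gram matrix for all $\eta$.

If $\eta$ has type $(2,2)$ for $J$, then $Q_\eta|_\Lambda=x\,q(h,\cdot)^2+y\,q$. Let
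$D$ be the absolute value of the discriminant of $\Lambda$. Choose a basis of $\Lambda$
in which $q(h,\cdot)$ is $m$ times the first coordinate. Then $m$ divides $D$, because
$h$ is primitive. The greatest common divisor of the second row of the Gram matrix of
$q$ also divides $D$. Hence $kDy\in\Z$, and then $kDm^2x\in\Z$. So $x=0$ or
$|x|\geq1/(kD^3)$.

For $K$ anticommuting with $J$ we have $q(h,\omega_K)=0$, and so
\[ \deg_J\eta-\deg_K\eta=q(\omega_J)^{n-2}\,x\,d^2. \]
If $\eta$ is of CA-type and not invariant, the left-hand side is positive and at most
$2\deg_J\eta$. Thus $\deg_J\eta\geq q(\omega_J)^{n-2}d^2/(2kD^3)$, which tends to
infinity. \epf

\subsection{The moduli spaces}\label{end}

\noindent{\bf Proof of Theorem \ref{B}:}
Take $M$ from Subsection \ref{manifold}, and $F=F_G$ for some $G\in\cP^\circ$. By
Claim \ref{notri} and Propositions \ref{stable} and \ref{hh}, we only need to prove (i)
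and (ii).

By Proposition \ref{open} and Theorem \ref{KH}, the bundles $F_{G,J}$ form an open
subset of the moduli space of stable bundles on $(M,J)$, homeomorphic to $\cP^\circ$.
This subset is closed by Theorem \ref{closed}. So it equals $\cM_J$, and $\cM_J$ is not
compact. Its dimension and the dimension of its Zariski tangent spaces are both $6n-4$.
This proves (i).

Let $J=J_h$ be as in Proposition \ref{Cres}. Consider a flat family over an irreducible
variety, with one fiber in $\cM_J$. The stable bundles in this family are parametrized
by a connected dense open subset, so they all lie in $\cM_J$. Any semistable bundle in
the family is a limit of these, and lies in $\cM_J$ by Theorem \ref{closed}. Hence all
semistable bundle deformations of $F$ are stable.

Finally, the moduli space of semistable bundles consists of those points of the
Maruyama space of $(M,J,h)$ whose $S$-equivalence class contains a bundle. The subset
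$\cM_J$ is open in it. Let $W$ be a bundle whose class lies in the closure of $\cM_J$.
There is a flat family over a curve with general fiber in $\cM_J$ and with special fiber
$W'$ which is $S$-equivalent to $W$. Then $\gr W\cong\gr W'$, and $W\in\cM_J$ by
Theorem \ref{closed}. This proves (ii). \epf

\begin{remark}\label{local}
The failure of \cite[Theorem 9.3]{V2} can already be seen on flat space. On
$\C^{2n}\times\C$, with coordinates $(z,t)$, consider the complex
\[ \calo\arrow\calo^{2n}\oplus\calo^2\arrow\calo,\qquad
1\mapsto(z,t,0),\quad(u,x,y)\mapsto\sigma(z,u)+ty. \]
Its middle cohomology is reflexive and locally free outside the origin. By the argument
of Claim \ref{singular}, it is not locally free at the origin. Its restriction to $t=0$
has reflexization $N\oplus\calo^2$, where $N$ is the cone over the null-correlation
bundle. This bundle comes from an instanton on $\mathbb HP^{n-1}$ (\cite{MS}). So $N$ has
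a hyperholomorphic connection with curvature $O(|z|^{-2})$, which is locally
square-integrable.
\end{remark}

\begin{remark}
The singular limits in Theorem \ref{B} are strictly semistable. One could strengthen the
hypothesis of \eqref{statement}, and require that all semistable {\it sheaves} deforming
$F$ be slope stable. We do not decide whether the moduli space of bundles is compact
under this stronger hypothesis.
\end{remark}

\end{document}
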